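\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
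\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}

\title{Equations and syzygies of powers of Kalman ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

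\begin{document}
\maketitle

\begin{abstract}
The endomorphisms of a vector space with an eigenvector in a fixed subspace $L$ form the Kalman variety. Over any field and in all dimensions, we find the minimal generators, projective dimension and regularity of every power of its ideal, and show that ordinary and symbolic powers agree. For $\dim L=2$ we find all Betti numbers of all powers. For the higher Kalman varieties we give generators and Hilbert series of all symbolic powers, and show that the symbolic Rees algebras are Cohen--Macaulay. The same method proves Sam's conjecture in arbitrary characteristic. We deduce that the Betti numbers of the Kalman variety can depend on the characteristic.
\end{abstract}

\section*{Introduction.}

Let $L$ be a proper subspace of dimension $d$ in an $n$-dimensional vector space $V$ over a field $K$, and put $m=n-d$. For $1\le s\le d$, the Kalman variety $\cK_{s,d,n}$ parametrizes the endomorphisms of $V$ that preserve some $s$-dimensional subspace of $L$. Write $I_s$ for its prime ideal, and $I=I_1$.

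These varieties were introduced by Ottaviani and Sturmfels \cite{os}, who found the generators of $I$ for $d=2$. Over any field, Sam \cite{sam} computed the minimal free resolution of $I$ for $d=2$, and its generators, projective dimension and regularity for $d=3$. He conjectured formulas for general $d$, together with a long exact sequence relating the normalizations of the $\cK_{s,d,n}$. Huang \cite{huang} proved the conjecture in characteristic $0$ and found the minimal generators of $I$ there.

We treat all powers of $I$, for all $d$ and $n$ and in every characteristic. Our main results (Theorems~\ref{thm:symbolic}, \ref{thm:gens} and~\ref{thm:reg}) say that for every $k\ge1$,
\[
I^k=I^{(k)},\qquad \pd I^k=d(m-1),\qquad \reg I^k=k\binom{d+1}{2},
\]
and that $I^k$ is minimally generated by $\binom{m+k-1}{k}^d$ explicit products of minors of the Kalman matrix. The case $d=3$, $k=1$ is Sam's theorem on equations. For $d=2$ we extend his resolution to all powers (Theorem~\ref{thm:d2}). For every $s$ we find generators and the Hilbert series of $I_s^{(k)}$ (Theorem~\ref{thm:symbolic}) and prove that the symbolic Rees algebra is Cohen--Macaulay (Theorem~\ref{thm:rees}).

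We also prove Sam's conjecture over every field, along with the vanishing of higher direct images that he expected (Theorem~\ref{thm:les}). We do not compute the whole Betti table of $I^k$ for $d\ge3$. However, we show that no general answer can be independent of the field, as it is for $d=2$: when $6\le d\le m$, the Betti numbers of $I$ in characteristics $0$ and $3$ are different (Theorem~\ref{thm:char}).

Everything rests on a filtration of the polynomial ring by products of minors of the Kalman matrix. It is modelled on the filtration of De Concini, Eisenbud and Procesi \cite{dep} for a generic matrix, with Hall--Littlewood polynomials in place of Schur polynomials. Filtrations realizing other $q$-analogues of the Cauchy identity are known for current algebras \cite{fkm,fmo}. The factors of our filtration are spaces of sections of line bundles on one smooth variety. This lets us estimate local cohomology without first passing to a normalization.

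Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:flags} studies the line bundles, Section~\ref{sec:minors} constructs the filtration, and Section~\ref{sec:main} contains the results on Kalman varieties.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Kalman varieties.}\label{sec:kalman}

Our statements are unaffected by field extension, so we take $K$ algebraically closed. Put $W=(V/L)^*$, with basis $w_1,\dots,w_m$. After choosing a complement of $L$, the restriction to $L$ of an endomorphism of $V$ is a pair $\alpha\in\End(L)$, $\gamma\in\Hom(L,W^*)$. The other entries play no role, so we regard $I_s$ as an ideal of
\[
R=S\otimes\Sym(L\otimes W),\qquad\text{where } S=\Sym(\End(L)^*).
\]
This ring has dimension $d^2+dm$ and is bigraded by $\alpha$-degree and $\gamma$-degree. Regularity refers to the total degree. The character $\ch$ records the $\alpha$-degree by $q$, and the torus weights of $L$ and $W$ by $u=(u_1,\dots,u_d)$ and $w=(w_1,\dots,w_m)$.

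The triples $(\alpha,\gamma,U)$ with $U\in\Gr(s,L)$, $\alpha U\subseteq U$ and $\gamma U=0$ form a vector bundle $\cS_s$ over $\Gr(s,L)$. It maps projectively and birationally onto $\Spec R/I_s$ \cite[\S1.1]{sam}. So the normalization of $R/I_s$ is $\widetilde\cO_s=\rH^0(\cS_s;\cO)$.

The \textbf{Kalman matrix} is the $md\times d$ matrix obtained by stacking $\gamma,\gamma\alpha,\dots,\gamma\alpha^{d-1}$. Define a $K$-bilinear map $W[t]\times L\to R$ by $\langle w_it^j,v\rangle=w_i(\gamma\alpha^jv)$. Taking determinants gives elements
\[
[\omega\,|\,v]\in R\qquad (\omega\in\textstyle\bigwedge^r_K W[t],\ v\in\bigwedge^rL).
\]
By the Cayley--Hamilton theorem, they span the same $S$-module as the $r\times r$ minors of the Kalman matrix. Let $\cP\subset\N^d$ be the set of partitions with at most $d$ parts, and let $\mu'$ denote the conjugate of $\mu$. For $\mu\in\cP$, let $J_\mu$ be the $S$-span of the products of minors of sizes $\mu'_1,\mu'_2,\dots$. Put $\varpi_r=(1^r,0^{d-r})$.

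Next we adjoin the eigenvalues of $\alpha$. Let $C=K[x_1,\dots,x_d]$, and embed $C_0=C^{\fS_d}$ in $S$ by $\prod_i(t-x_i)=\det(t-\alpha)$. Both $t$ and the $x_i$ have $\alpha$-degree $1$. For an $S$-module $M$ put $M_C=M\otimes_{C_0}C$. This is a direct sum of copies of $M$, one shifted by $\ell(\sigma)$ for each $\sigma\in\fS_d$.

Let $Y$ be the variety of pairs consisting of $\alpha$ and an $\alpha$-stable complete flag $L=L_0\supset\dots\supset L_d=0$. Let $x_i$ act as the eigenvalue on $L_{i-1}/L_i$. Then $Y\to\Spec S_C$ is an isomorphism where the $x_i$ are distinct. Hence $S_C$ is a domain, and its fraction field $F$ is Galois over that of $S$ with group $\fS_d$. Put $M_F=M\otimes_SF$. We have $L\otimes F=\bigoplus_iE_i$, where $E_i$ is the eigenline for $x_i$, so
\[
R\subset R_C\subset R_F=\bigoplus_{a\in\N^d}(R_F)_a,\qquad (R_F)_a=\bigotimes_{i=1}^d\big(E_i^{\otimes a_i}\otimes\rS^{a_i}W\big).
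\]
The Galois group permutes these summands. Let $\pi_a$ be the projection to $(R_F)_a$, and let $a^+\in\cP$ be the decreasing rearrangement of $a$. For $\Sigma\subseteq\cP$ put
\[
R_\Sigma=\{f\in R\mid \pi_af=0\text{ whenever }a^+\notin\Sigma\}.
\]

\begin{lemma}\label{lem:symb}
Let $o_s(\mu)=\mu_{d-s+1}+\dots+\mu_d$. Then $I_s^{(k)}=R_\Sigma$ for $\Sigma=\{\mu\mid o_s(\mu)\ge k\}$.
\end{lemma}

\begin{proof}
For $\Theta\subseteq\{1,\dots,d\}$ let $\fp_\Theta\subset R_F$ be generated by the $E_i\otimes W$ with $i\in\Theta$. The map $R\to R_F$ is a localization of an \'etale map, so $I_sR_F$ is radical. The invariant subspaces of the generic $\alpha$ are the sums of eigenlines, so $I_sR_F=\bigcap_{|\Theta|=s}\fp_\Theta$. Each local map $R_{I_s}\to(R_F)_{\fp_\Theta}$ is flat and unramified, and $\fp_\Theta$ is generated by variables. Thus $I_s^{(k)}=R\cap\bigcap_{|\Theta|=s}\fp_\Theta^k$, which is the claim.
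\end{proof}

\subsection{Hall--Littlewood polynomials.}

We follow \cite[Chapter III]{mac}. Let $[r]!$ be the $q$-factorial. For $\mu\in\cP$ put $v_\mu=\prod_{j\ge0}[m_j]!$, where $m_j$ counts the entries of $\mu$ equal to $j$. The Hall--Littlewood polynomial $P_\mu=P_\mu(u;q)$ is defined by
\begin{equation}\label{eq:HL}
v_\mu P_\mu=\sum_{\sigma\in\fS_d}\sigma\Big(u^\mu\prod_{i<j}\frac{1-qu_j/u_i}{1-u_j/u_i}\Big).
\end{equation}
Write $s_\lambda(u)=\sum_\mu K_{\lambda\mu}(q)P_\mu$, and put $Q'_\mu=\sum_\lambda K_{\lambda\mu}(q)s_\lambda(w)$. Let $\inv(a)=\#\{i<j\mid a_i<a_j\}$. The Cauchy identity and MacMahon's formula give
\begin{equation}\label{eq:cauchy}
\ch R=\ch S\cdot\sum_{\mu\in\cP}P_\mu Q'_\mu,\qquad \sum_{a^+=\mu}q^{\inv(a)}=\frac{[d]!}{v_\mu}.
\end{equation}
We have $\ch S=\prod_{i,j}(1-qu_i/u_j)^{-1}$. So the $q$-analogue of Kostant's multiplicity formula \cite[III.6, Example 4]{mac} says that for $\lambda,\mu\in\cP$,
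\begin{equation}\label{eq:kostant}
\text{the coefficient of $s_\lambda(u)$ in $v_\mu P_\mu\ch S$ is } K_{\lambda\mu}(q)/(1-q)^d.
\end{equation}

For a filling $\tau$ of the boxes $(i,j)$, $j\le\mu_i$, by $1,\dots,m$, put $w^\tau=\prod w_{\tau(i,j)}$. Let $\co(\tau)$ be the sum of $\mu'_j-i$ over the boxes with $i<\mu'_j$ and $\tau(i+1,j)\le\tau(i,j)$.

\begin{theorem}[Haglund--Haiman--Loehr]\label{thm:hhl}
There is a set $\cT_\mu$ of fillings of $\mu$, containing exactly one filling for each choice of the multisets of entries in the rows, such that $Q'_\mu=\sum_{\tau\in\cT_\mu}q^{\co(\tau)}w^\tau$.
\end{theorem}

\begin{proof}
Take the inversion-free fillings of \cite[\S7]{hhl}. The formula there is for cocharge and the statistic $\mathrm{maj}$, and $\co(\tau)=\sum_j\binom{\mu'_j}{2}-\mathrm{maj}(\tau)$.
\end{proof}

\subsection{Characteristic-free cohomology.}\label{sec:good}

For a weakly decreasing integer sequence $\lambda$, let $\bL_\lambda$ be the Schur functor of highest weight $\lambda$, so that $\bL_{(r)}=\rS^r$. A representation of $\GL(E)$ is \textbf{good} if it is filtered by modules $\bL_\lambda E$. We use the following standard facts \cite[II.4]{jantzen}, \cite[\S2.3]{weyman}.

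Tensor products of good modules are good, and so are $\Sym(E\otimes E^*)$ and $\Sym(W\otimes E^*)$. The cohomology $\rH^*(\GL(E);\bL_\lambda E)$ is $K$ in degree $0$ if $\lambda=0$, and vanishes otherwise. Hence the Euler characteristic of a finite-dimensional representation is the coefficient of $s_0$ in its character. If a vector bundle $\cF$ is an extension of $\cU$ by a line bundle $\cL$, then $\bL_\lambda\cF$ is filtered by bundles $\bL_\nu\cU\otimes\cL^c$ with $\nu_1,c\le\lambda_1$.

A complex is \textbf{built from} a family of complexes if it is obtained from members of the family by finitely many extensions in the derived category. The next lemma replaces Bott's theorem. It holds equivariantly for any group that acts.

\begin{lemma}\label{lem:proj}
Let $\cE$ be a vector bundle and $\rho$ the projection from the bundle $\bP(\cE)$ of rank one quotients. Let $\cU$ be the kernel of $\rho^*\cE\to\cO(1)$. Suppose $\nu_1\le N$ and $c\in\Z$, and put $N'=\max(c,N-1)$. Then $\rR\rho_*(\bL_\nu\cU(c))$ is built from complexes $\bL_\lambda\cE[-p]$ with $\lambda_1\le N'$ and $0\le p\le N'-c$.
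\end{lemma}

\begin{proof}
This is clear if $\cE$ has rank one. In general the direct image is that of the line bundle of weight $(c,\nu)$ on the flag bundle. If $c\ge\nu_1$, it is $\bL_{(c,\nu)}\cE$ by Kempf vanishing. If $c=\nu_1-1$, it is zero, since the line bundle has degree $-1$ on the fibres of a $\bP^1$-bundle. This settles $c\ge N-1$. For smaller $c$, use descending induction and the sequence
\[
0\to\bL_\nu\cU(c)\to\rho^*\cE^*\otimes\bL_\nu\cU(c+1)\to\cU^*\otimes\bL_\nu\cU(c+1)\to0.
\]
Here $\cU^*\otimes\bL_\nu\cU$ is filtered by bundles $\bL_\eta\cU$ with $\eta_1\le\nu_1$, and similarly for $\cE^*\otimes\bL_\lambda\cE$.
\end{proof}

\section{Line bundles on two spaces of flags.}\label{sec:flags}

\subsection{Invariant flags in $L$.}

On $Y$ put $\cL_i=L_{i-1}/L_i$, $\cL^\mu=\bigotimes\cL_i^{\mu_i}$ and $H_\mu=\rH^0(Y;\cL^\mu)$. An element $v\in\bigwedge^rL$ gives a section $\bar v$ of $\cL^{\varpi_r}$. For $\mu\in\cP$, products of these sections span $\bL_\mu L\subset H_\mu$.

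The next result is a variant of theorems of Broer \cite{broer} and Kumar--Lauritzen--Thomsen \cite{klt} on the cotangent bundle of the flag variety.

\begin{proposition}\label{prop:Y}
Let $\mu\in\Z^d$ be weakly decreasing.
\begin{enumerate}
\item[\rm(a)] $\rH^p(Y;\cL^\mu)=0$ for $p>0$, and $\bL_\mu L$ generates $H_\mu$ over $S_C$. In particular $H_0=S_C$.
\item[\rm(b)] $\rH^p(\GL(L);H_\mu\otimes M)=0$ for $p>0$ and every good module $M$.
\item[\rm(c)] If $\mu\in\cP$, then $\ch H_\mu=v_\mu P_\mu\ch S$.
\item[\rm(d)] For $\beta=-\mu$ we have $\RG_{S_+}\RG(Y;\cL^\beta)=\Omega_\beta[-d^2]$, where $\Omega_\beta$ is a module whose largest nonzero degree is $\binom d2-d^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $S[x]=S\otimes_KC$. We claim that the cone of $\bL_\mu L\otimes S[x]\to\RG(Y;\cL^\mu)$ is built equivariantly from complexes $(\bL_\lambda L\otimes S[x])[i]$ with $i\ge1$ and $\lambda_1\le\mu_1$. This implies (a) and (b).

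Use induction on $d$, the case $d=0$ being trivial. Let $Y'\subset\End(L)\times\bA^d\times\bP(L)$ be the zero locus of the composite $L\xrightarrow{\alpha-x_1}L\to\cO(1)$. It is a subbundle of corank $d$ over $\bP(L)$, so it has a Koszul resolution with terms $\bigwedge^jL\otimes\cO(-j)$. On $Y'$ the map $\alpha$ preserves $\cU$, and $Y\to Y'$ is obtained from the case $d-1$ by flat base change.

Put $\bar\mu=(\mu_2,\dots,\mu_d)$. By induction and the Koszul resolution, the derived image of $\cL^\mu$ on $\End(L)\times\bA^d\times\bP(L)$ receives a map from $\bL_{\bar\mu}\cU(\mu_1)$ whose cone is built from
\[
\textstyle\bigwedge^jL\otimes\bL_\nu\cU(\mu_1-j)[i+j]\qquad(i,j\ge0,\ i+j\ge1,\ \nu_1\le\mu_1).
\]
Apply Lemma~\ref{lem:proj} with $N=\mu_1$. If $j=0$, then $p=0$ and $N'=\mu_1$. If $j\ge1$, then $p\le j-1$ and $N'=\mu_1-1$, and tensoring with $\bigwedge^jL$ raises $\lambda_1$ by at most one. In both cases $i+j-p\ge1$. This proves the claim.

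The variety $Y$ is a subbundle of the trivial bundle with fibre $\End(L)$ on the flag variety, and the quotient is the tangent bundle. Its Koszul resolution and Weyl's character formula give \eqref{eq:HL}, and hence (c). It also follows that the relative dualizing sheaf of $Y\to\End(L)$ is trivial, with a generator of degree $-\binom d2$. Thus $\rR\Hom_S(\RG(Y;\cL^\beta),S)=H_\mu(\binom d2)$. Local duality gives (d).
\end{proof}

\subsection{Flags of submodules of $W[t]$.}

Let $Z=Z^{(d)}$ parametrize points $x\in\bA^d$ together with chains of $K[t]$-submodules $W[t]=W_0\supset\dots\supset W_d$ such that $\cW_i=W_{i-1}/W_i$ is a line on which $t$ acts by $x_i$. Then $Z^{(i)}$ is the projective bundle over $Z^{(i-1)}\times\bA^1$ of the rank $m$ bundle $\cF_i=W_{i-1}/(t-x_i)W_{i-1}$, and $\cO(1)=\cW_i$. So $Z$ is smooth and projective over $\bA^d$, of relative dimension $d(m-1)$.

Let $Z_0$ be the fibre over $0$. Put $\cW^\beta=\bigotimes\cW_i^{\beta_i}$ and $D_\beta=\rH^0(Z;\cW^\beta)$. By base change,
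\begin{equation}\label{eq:basechange}
\RG(Z;\cW^\beta)\text{ is represented by a graded complex with $p$th term }C\otimes\rH^p(Z_0;\cW^\beta).
\end{equation}
On $Z_0$ there are exact sequences
\begin{equation}\label{eq:hecke}
0\to\cU_i\to\cF_i\to\cW_i\to0,\qquad 0\to t\cW_i\to\cF_{i+1}\to\cU_i\to0,
\end{equation}
where $\cU_i=W_i/tW_{i-1}$, $\cF_{d+1}=W_d/tW_d$, and the factor $t$ raises degrees by one. Ignoring degrees, each $\det\cF_i$ is therefore trivial on $Z_0$, and $\omega_{Z_0}\cong\cW^{-m\varpi_d}$.

An element $\omega=\omega_1\wedge\dots\wedge\omega_r\in\bigwedge^rW[t]$ gives a section $\bar\omega$ of $\det(W_0/W_r)=\cW^{\varpi_r}$. Where the $x_i$ are distinct, the fibres of $Z$ are $\bP(W)^d$. So for $\mu\in\cP$ we have $D_\mu\subset K(x)\otimes\bigotimes_i\rS^{\mu_i}W$. In these terms $\bar\omega=\det(\omega_j(x_i))_{i,j\le r}$, with $\omega_j(x_i)$ placed in the $i$th tensor factor.

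To a column of a filling, with entries $c_1,\dots,c_r$, attach $w_{c_1}t^{e_1}\wedge\dots\wedge w_{c_r}t^{e_r}$. Here $e_1=0$, and $e_{i+1}$ is $e_i+1$ if $c_{i+1}\le c_i$ and $e_i$ otherwise. Let $\omega_{\tau,j}$ be the element attached to column $j$ of $\tau$, and put $f_\tau=\prod_j\bar\omega_{\tau,j}$. This section has degree $\co(\tau)$.

\begin{proposition}\label{prop:Z}
If $\mu\in\Z^d$ is weakly decreasing and $\mu_d>-m$, then $\cW^\mu$ has no higher cohomology on $Z$ or on $Z_0$. If $\mu\in\cP$, then $D_\mu$ is a free $C$-module with basis $\{f_\tau\mid\tau\in\cT_\mu\}$.
\end{proposition}

The $D_\mu$ are relatives of the global Demazure modules of \cite{dff}. The first step of the proof follows the idea of Teleman's quantization theorem \cite{teleman}; compare \cite{toda} for Quot schemes.

\begin{proof}
Let $\bB_d\subset\GL_d$ be the lower triangular group, with Lie algebra $\mathfrak b_d$. A point $(y,b)$ of $A_d=\mathfrak b_d\times\Hom(W,K^d)$ makes $K^d$ a $K[t]$-module with a map $W[t]\to K^d$. The open set $A_d^\circ$ where this map is onto is a $\bB_d$-torsor over $Z$, and $\cW^\beta$ corresponds to the character $\beta$. We claim that restriction of equivariant cohomology
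\[
\rH^*_{\bB_d}(A_d;\cO\otimes\beta)\to\rH^*_{\bB_d}(A_d^\circ;\cO\otimes\beta)=\rH^*(Z;\cW^\beta)
\]
is an isomorphism whenever all $\beta_i>-m$.

Use induction on $d$. Let $A'\subset A_d$ be the preimage of $A_{d-1}^\circ$ under the map that deletes the last row. We have $\bB_d=\bB_{d-1}\ltimes(\Gm\ltimes U)$, where $U$ is the vector group of the last row, and $\Gm\ltimes U$ acts trivially on $A_{d-1}$. Push $\cO\otimes\beta$ forward to $A_{d-1}$ and take the $\Gm$-invariants of the Hochschild complex of $U$. The result is a complex of $\bB_{d-1}$-equivariant sheaves with terms
\[
\cO\otimes\big(K[\text{last rows of }y,b]\otimes K[U]^{\otimes p}\otimes\beta\big)^{\Gm}\qquad(p\ge0).
\]
The coordinates here have weights $\varepsilon_i-\varepsilon_d$ or $-\varepsilon_d$. So each term is a sum of bundles filtered by characters that are componentwise at least $(\beta_1,\dots,\beta_{d-1})$. By induction, restriction from $A_d$ to $A'$ is an isomorphism on cohomology.

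A point of $A'$ gives a map $W_{d-1}\to K[t]/(t-x_d)$, from which $K^d$ is recovered as a pushout. This identifies $A'/(\bB_{d-1}\ltimes U)$ with the total space of $\cF_d^*$ over $Z^{(d-1)}\times\bA^1$, and $A_d^\circ$ corresponds to the complement of the zero section. So restriction from $A'$ to $A_d^\circ$ is induced by $\rS^{\beta_d}\cF_d\to\rR\rho_*\cO_{\bP(\cF_d)}(\beta_d)$, where negative symmetric powers are $0$. This is an isomorphism for $\beta_d>-m$, and the claim follows.

Identify $K^d$ with $L$, so that $\GL_d\times^{\bB_d}\mathfrak b_d=Y$. The claim and Proposition~\ref{prop:Y}(a) give
\[
\rH^*(Z;\cW^\mu)=\rH^*(\GL(L);H_\mu\otimes\Sym(W\otimes L^*)).
\]
The vanishing now follows from Proposition~\ref{prop:Y}(b) and base change. For $\mu\in\cP$, Proposition~\ref{prop:Y}(c) and \eqref{eq:kostant} give $\ch D_\mu=Q'_\mu/(1-q)^d$. By Theorem~\ref{thm:hhl}, it remains to show that the $f_\tau$ are independent over $C$.

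Give $x_i$ the weight $im$, and give $w_c$ in the $i$th tensor factor the weight $ic$. The numbers $me_i+c_i$ increase strictly along each column. By the rearrangement inequality, the diagonal term of $\bar\omega_{\tau,j}$ is its unique term of largest weight. Hence the leading term of $f_\tau$ is a monomial in $x$ times the monomial of $\bigotimes_i\rS^{\mu_i}W$ that records the row multisets of $\tau$. These multisets differ for different $\tau\in\cT_\mu$, so leading forms cannot cancel in a $C$-linear combination.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $h\ge0$, and let $\beta\in\Z^d$ have all entries at most $h$. If $\rH^p(Z_0;\cW^\beta)$ is nonzero in degree $e$, then $p+e+|\beta|\le h\binom{d+1}{2}$, where $|\beta|=\sum\beta_i$.
\end{lemma}

\begin{proof}
We show that the derived image of $\bigotimes_{i>d-j}\cW_i^{\beta_i}$ under the last $j$ projective bundles is built from complexes $t^e\bL_\lambda\cF_{d-j+1}[-p]$ with
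\[
\lambda_1\le jh,\qquad p+e+\sum_{i>d-j}\beta_i\le h\binom{j+1}{2}.
\]
This is trivial for $j=0$, and $j=d$ gives the lemma. For the inductive step put $i=d-j$. By \eqref{eq:hecke}, $\bL_\lambda\cF_{i+1}\otimes\cW_i^{\beta_i}$ is filtered by bundles $t^c\bL_\nu\cU_i\otimes\cW_i^{c+\beta_i}$ with $\nu_1,c\le jh$. Apply Lemma~\ref{lem:proj} with $N=jh$. Then $N'\le(j+1)h$, and the additional cohomological shift $p'$ satisfies $p'+c+\beta_i\le N'$. This gives both inequalities for $j+1$.
\end{proof}

\section{Products of minors.}\label{sec:minors}

\subsection{A triangular basis.}

Put $X=Y\times_{\bA^d}Z$ and $\cN^\beta=\cL^\beta\boxtimes\cW^\beta$. Since $Z$ is flat over $\bA^d$,
\begin{equation}\label{eq:kunneth}
\RG(X;\cN^\beta)=\RG(Y;\cL^\beta)\Lotimes_C\RG(Z;\cW^\beta).
\end{equation}
For $\mu\in\cP$ this complex is the single module $T_\mu=H_\mu\otimes_CD_\mu$, with character $v_\mu P_\mu Q'_\mu\ch S$. The generic fibre of $\cL_i$ is $E_i$. So $T_\mu\subset(R_F)_\mu$, and $T=\bigoplus_\mu T_\mu$ is a subring of $R_F$.

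Let $\fS_d$ act on $\N^d$ by $(\sigma a)_{\sigma(i)}=a_i$. For $a\in\N^d$ define $\sigma_a\in\fS_d$ by
\begin{equation}\label{eq:sigma}
\sigma_a^{-1}(i)=\#\{j\mid a_j>a_i\}+\#\{j\le i\mid a_j=a_i\},
\end{equation}
so that $a=\sigma_aa^+$. Put
\[
\Delta_a=\prod_{i<j,\ a_i<a_j}(x_i-x_j),\qquad G_a=\Delta_a\cdot\sigma_a(T_{a^+})\subset(R_F)_a.
\]
Write $b\prec a$ if $b^+$ is strictly dominated by $a^+$ (in particular $|b|=|a|$), or if $b^+=a^+$ and $b$ is lexicographically smaller than $a$.

\begin{theorem}\label{thm:basis}
The ring $R_C$ has a homogeneous $K$-basis $\bigsqcup_{a\in\N^d}\cB_a$ with the following properties: $\cB_a\subset(J_{a^+})_C$; the projection $\pi_b$ kills $\cB_a$ unless $b\preceq a$; and $\pi_a$ maps $\cB_a$ bijectively to a basis of $G_a$.
\end{theorem}

\begin{proof}
Let $v^{(i)}$ be the component of $v\in L$ in $E_i$. Then $\langle\omega,v\rangle=\sum_iv^{(i)}\otimes\omega(x_i)$ for $\omega\in W[t]$. For minors of size $r$, the Cauchy--Binet formula gives
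\begin{equation}\label{eq:binet}
[\omega\,|\,v]=\sum_{|\Theta|=r}\det(v_j^{(i)})_{i\in\Theta,\,j\le r}\cdot\det(\omega_j(x_i))_{i\in\Theta,\,j\le r}.
\end{equation}
The term for $\Theta=\{1,\dots,r\}$ is $\bar v\bar\omega$. The terms of a product of minors of sizes $\mu'_1,\mu'_2,\dots$ are thus indexed by sequences of subsets $\Theta_c$ with $|\Theta_c|=\mu'_c$. Such a term lies in $(R_F)_b$, where $b_i=\#\{c\mid i\in\Theta_c\}$. Hence $\mu$ dominates $b^+$, and if $b^+=\mu$, then $\Theta_c=\{i\mid b_i\ge c\}$. Propositions~\ref{prop:Y}(a) and~\ref{prop:Z} now give $\pi_\mu((J_\mu)_C)=T_\mu$. By Galois symmetry, $\pi_a((J_\mu)_C)=\sigma_a(T_\mu)$ whenever $a^+=\mu$.

It remains to separate the rearrangements of $\mu$. Call a function $g\colon\fS_d\mu\to C$ a \emph{multiplier} if for each $f\in(J_\mu)_C$ there is $f'\in(J_\mu)_C$ with $\pi_bf'=g(b)\pi_bf$ for all $b\in\fS_d\mu$. Multipliers form a $C$-algebra. Antisymmetrization embeds $\bigwedge^rW[t]$ in $W^{\otimes r}[t_1,\dots,t_r]$, and the image is stable under multiplication by symmetric polynomials $p$. Replacing $\omega$ by $p\omega$ multiplies the term for $\Theta$ in \eqref{eq:binet} by $p(x_i:i\in\Theta)$. So for each $c$, the coefficients of $\prod_{b_j>c}(t-x_j)$, as functions of $b$, are multipliers.

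Fix $a\in\fS_d\mu$. Let $g_i(t)$ be the quotient, with remainder discarded, of
\[
\prod_{j:\ b_j>a_i}(t-x_j)\qquad\text{by}\qquad\prod_{j<i:\ a_j>a_i}(t-x_j).
\]
Then $g=\prod_ig_i(x_i)$ is a multiplier and $g(a)=\Delta_a$. Suppose $b$ is lexicographically larger than $a$, with first difference at $i$. Then the $i$th division is exact and $t-x_i$ divides the quotient, so $g(b)=0$. Therefore every element of $G_a$ has a lift to $(J_\mu)_C$ whose components all satisfy $b\preceq a$. Let $\cB_a$ consist of homogeneous such lifts of a homogeneous basis of $G_a$.

The union of the $\cB_a$ is linearly independent by triangularity. It is a basis because \eqref{eq:cauchy} gives
\[
\sum_a\ch G_a=\sum_\mu\frac{[d]!}{v_\mu}\,v_\mu P_\mu Q'_\mu\ch S=\ch R_C.\qedhere
\]
\end{proof}

Refine $\prec$ to a total order in each $\gamma$-degree. The span of the $\cB_b$ with $b$ in an initial segment is cut out by the vanishing of the other projections. So these spans form an equivariant filtration of $R_C$ by $S_C$-modules, with factors $G_a$.

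\begin{corollary}\label{cor:sigma}
Suppose that $\Sigma\subseteq\cP$ contains every partition in $\cP$ that is dominated by one of its members. Then $R_\Sigma=\sum_{\mu\in\Sigma}J_\mu$, the $\cB_a$ with $a^+\in\Sigma$ form a basis of $(R_\Sigma)_C$, and $\ch R_\Sigma=\ch S\cdot\sum_{\mu\in\Sigma}P_\mu Q'_\mu$.
\end{corollary}

\begin{proof}
By \eqref{eq:binet}, $J_\mu\subseteq R_\Sigma$ for $\mu\in\Sigma$. Expand $f\in(R_\Sigma)_C$ in the basis. If $a$ is maximal among the indices that occur, then $\pi_af\ne0$, so $a^+\in\Sigma$. Hence $b^+\in\Sigma$ for every index $b$ that occurs. Now use that $C$ is free over $C_0$.
\end{proof}

\subsection{Local cohomology.}

We treat two families of modules together:
\begin{equation}\label{eq:cases}
M=I^{(k)}\quad(k\ge0,\ l=d),\qquad\text{or}\qquad M=R/I_s\quad(k=0,\ l=d-s).
\end{equation}
By Lemma~\ref{lem:symb} and Corollary~\ref{cor:sigma}, $M_C$ has as a basis the $\cB_a$ with $a^+\in\Pi=k\varpi_d+\sum_{i\le l}\N\varpi_i$. Put $\Des\sigma=\{i\mid\sigma(i)>\sigma(i+1)\}$ and $\kappa_\sigma=k\varpi_d+\sum_{i\in\Des\sigma}\varpi_i$. Call a pair $(\sigma,\beta)$ \textbf{admissible} if
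\[
\Des\sigma\subseteq\{1,\dots,l\}\qquad\text{and}\qquad\beta=\kappa_\sigma-\sum_{i\le l}n_i\varpi_i\ \text{ with all }n_i\ge1.
\]
Then $\beta$ is weakly increasing. In the first family $\beta_d\le k-1$, and in the second $\beta_d=0$.

Let $\fm$ and $\fn$ be the ideals generated by the elements of positive total degree and of positive $\gamma$-degree. Say that a sequence $(H^i)$ of bigraded vector spaces is \textbf{bounded by} $(U^i)$ if, in each bidegree, $\dim H^i\le\dim U^i<\infty$ and the two alternating sums of dimensions agree.

\begin{proposition}\label{prop:local}
The modules $\rH^i_\fn(M_C)$ and $\rH^i_\fm(M_C)$ are bounded respectively by
\[
\bigoplus_{(\sigma,\beta)}\rH^{i-l}(X;\cN^\beta)\qquad\text{and}\qquad\bigoplus_{(\sigma,\beta)}\rH^{i-l-d^2}\big(\Omega_\beta\Lotimes_C\RG(Z;\cW^\beta)\big).
\]
The sums are over admissible pairs. The summand for $(\sigma,\beta)$ is placed in $\gamma$-degree $|\beta|$, and its $\alpha$-degrees are raised by $\ell(\sigma)$.
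\end{proposition}

\begin{proof}
Call the sets $\sigma\cP$ chambers. The function $\wt(a)=\sum_i(d-i)a_i^+$ is strictly increasing for dominance. It satisfies $\wt(a+b)\le\wt(a)+\wt(b)$, with equality exactly when $a$ and $b$ lie in a common chamber. So it defines an increasing ring filtration on $R_F$. The ring $\gr R_F$ is $\bigoplus_a(R_F)_a$, where the product of two summands is unchanged if they lie in a common chamber and is zero otherwise.

Give $R_C$ and $M_C$ the induced filtrations. By Theorem~\ref{thm:basis}, the initial forms of the basis elements are bases of $\gr R_C$ and $\gr M_C$. In particular $\gr R_C$ is generated over $S_C$ by the initial forms of the minors. So the Rees module of the filtration on $M_C$ is finitely generated over a finitely generated $K[z]$-algebra. It is flat over $K[z]$, and each bigraded piece of its local cohomology, for either support, is a finitely generated graded $K[z]$-module. Specializing to $z=1$ and $z=0$ shows that the local cohomology of $M_C$ is bounded by that of $\gr M_C$.

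Order $\fS_d$ lexicographically by $(\sigma^{-1}(1),\dots,\sigma^{-1}(d))$. The following facts are read off from \eqref{eq:sigma}.
\begin{itemize}
\item $\sigma_a$ is the first $\sigma$ with $a\in\sigma\cP$.
\item For $\mu\in\cP$, we have $\sigma_{\sigma\mu}=\sigma$ if and only if $\mu_i>\mu_{i+1}$ for all $i\in\Des\sigma$.
\item If $b^+=a^+$ and $b\prec a$, then $\sigma_b>\sigma_a$.
\item $\Delta_a$ depends only on $\sigma_a$ and has degree $\ell(\sigma_a)$.
\end{itemize}
If $a$ and $b$ lie in a common chamber, then every chamber containing $a+b$ contains both, so $\sigma_{a+b}\ge\sigma_a$. Hence the elements of $\gr M_C$ whose components all satisfy $\sigma_a\ge\sigma$ form a submodule. The factor of this filtration at $\sigma$ is the sum of the $G_a$ with $\sigma_a=\sigma$ and $a^+\in\Pi$. The ring $\gr R_C$ acts on it through the projection to the chamber $\sigma\cP$, whose image is $\sigma(T)$. This factor is zero unless $\Des\sigma\subseteq\{1,\dots,l\}$. In that case, dividing by $\Delta_a$ and applying $\sigma^{-1}$ turns it into the $T$-module
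\[
N_\sigma=\bigoplus_{n\in\N^l}T_{\kappa_\sigma+\sum n_i\varpi_i}=\RG(\cV;\cN^{\kappa_\sigma}),\qquad\cV=\Spec_X\Sym\Big(\bigoplus_{i\le l}\cN^{\varpi_i}\Big).
\]

The sections $\bar v\bar\omega$ generate $\cN^{\varpi_i}$. So the elements of $T$ of positive $\gamma$-degree cut out the zero section of the vector bundle $\cV$. Local cohomology along the zero section gives
\[
\RG_\fn(N_\sigma)=\bigoplus_{n_1,\dots,n_l\ge1}\RG(X;\cN^{\kappa_\sigma-\sum n_i\varpi_i})[-l].
\]
This proves the first bound. For the second, apply $\RG_{S_+}$ and use \eqref{eq:kunneth} and Proposition~\ref{prop:Y}(d).
\end{proof}

\section{Kalman varieties.}\label{sec:main}

The field is arbitrary unless we say otherwise.

\subsection{Equations for powers and symbolic powers.}

\begin{theorem}\label{thm:symbolic}
The ideal $I_s$ is generated by the minors of size $d-s+1$ of the Kalman matrix. For all $k\ge1$,
\[
I_s^{(k)}=\sum I_{s_1}\cdots I_{s_j},\qquad \ch I_s^{(k)}=\ch S\cdot\sum_{o_s(\mu)\ge k}P_\mu Q'_\mu,
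\]
where the first sum is over all sequences $s_1,\dots,s_j\le s$ with $\sum_i(s-s_i+1)\ge k$. In particular $I^{(k)}=I^k$.
\end{theorem}

\begin{proof}
The set $\Sigma$ of Lemma~\ref{lem:symb} satisfies the hypothesis of Corollary~\ref{cor:sigma}. A column of length $r$ contributes $\max(0,r-d+s)$ to $o_s(\mu)$. Taking $k=1$ gives the first statement, and then general $k$ gives the rest.
\end{proof}

\begin{corollary}
If the characteristic is $0$ or greater than $\min(s-1,d-s+1)$, then $I_s^k$ has the primary decomposition $I_s^k=\bigcap_{j=s}^dI_j^{(k(j-s+1))}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:symbolic} gives the inclusion $\subseteq$. By Corollary~\ref{cor:sigma}, the right side is generated by the products of minors whose shapes satisfy $o_j(\mu)\ge k(j-s+1)$ for all $j\ge s$. For a generic $md\times d$ matrix in these characteristics, such products lie in the $k$th power of the ideal of minors of size $d-s+1$ \cite[(10.4), (10.13)]{bv}. Specialize to the Kalman matrix.
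\end{proof}

\begin{theorem}\label{thm:gens}
Let $v$ be a basis of $\bigwedge^dL$. The ideal $I^k$ is minimally generated by the $\binom{m+k-1}{k}^d$ products of maximal minors
\[
\prod_{j=1}^k[\omega_{\tau,j}\,|\,v]\qquad(\tau\in\cT_{(k^d)}).
\]
The product for $\tau$ has degree $dk+\co(\tau)$, and
\[
\ch(I^k/\fm I^k)=(u_1\cdots u_d)^k\sum_\lambda K_{\lambda,(k^d)}(q)\,s_\lambda(w).
\]
\end{theorem}

\begin{proof}
Put $\mu=(k^d)$. By Theorem~\ref{thm:symbolic}, $I^k$ is generated by its part of $\gamma$-degree $dk$, which is $J_\mu$. No $b$ satisfies $b\prec\mu$, so $\pi_\mu$ maps $(J_\mu)_C$ isomorphically onto $T_\mu=\bar v^kS_C\otimes_CD_\mu$. The listed products map to the elements $\bar v^kf_\tau$, which form an $S_C$-basis by Proposition~\ref{prop:Z}. By faithful flatness the products form an $S$-basis of $J_\mu$.
\end{proof}

For example, $Q'_{(1^3)}=s_{1^3}+(q+q^2)s_{2,1}+q^3s_3$. This recovers the equations of degrees $3,4,5,6$ found in \cite{sam} for $d=3$.

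\subsection{Projective dimension and regularity.}

\begin{theorem}\label{thm:reg}
For all $k\ge1$ and $1\le s\le d$,
\begin{align*}
\pd R/I^k&=d(m-1)+1,&\reg R/I^k&=k\binom{d+1}{2}-1,\\
\pd R/I_s&=d(m-1)+s,&\reg R/I_s&=\binom{d+1}{2}-\binom{s+1}{2}.
\end{align*}
\end{theorem}

\begin{proof}
Let $M$ be as in \eqref{eq:cases}. Put $h=k-1$ if $M=I^k$, and $h=0$ if $M=R/I_s$. For every admissible pair, the entries of $\beta$ are at most $h$, and $\ell(\sigma)\le\ell_0:=\binom d2-\binom{d-l}{2}$.

Suppose that $\rH^i_\fm(M_C)$ is nonzero in total degree $j$. Use Proposition~\ref{prop:local}, Proposition~\ref{prop:Y}(d) and \eqref{eq:basechange}. They give an admissible pair and integers $p,e$ such that $\rH^p(Z_0;\cW^\beta)$ is nonzero in degree $e$ and
\[
i=d^2+l+p,\qquad j\le|\beta|+\ell(\sigma)+\binom d2-d^2+e.
\]
By Lemma~\ref{lem:degree},
\begin{equation}\label{eq:bounds}
i\ge d^2+l,\qquad i+j\le l+\ell_0+\binom d2+h\binom{d+1}{2}.
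\end{equation}

Both bounds are attained. In $\gamma$-degree $dh$, the only admissible $\beta$ is $h\varpi_d$. It occurs with the permutation of length $\ell_0$ that has descents in all positions $i\le\min(l,d-1)$ and no others. For this $\beta$, the complex $\RG(Z;\cW^\beta)$ is the free module $D_\beta$, whose largest generator degree is $h\binom d2$. So in this $\gamma$-degree the second bound of Proposition~\ref{prop:local} is concentrated in $i=d^2+l$. It is then an equality, because the alternating sums agree, and its top degree gives equality in \eqref{eq:bounds}.

The modules $M$ and $M_C$ have the same depth, and $\reg M_C=\reg M+\binom d2$. So $\pd M=dm-l$ and $\reg M=l+\ell_0+h\binom{d+1}{2}$. These are the stated formulas.
\end{proof}

Since $I_s$ has codimension $sm$, the variety $\cK_{s,d,n}$ is Cohen--Macaulay exactly when $s=d$ or $n=d+1$. The case $n=d+1$ was left open in \cite[\S1.1]{sam}.

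\begin{theorem}\label{thm:rees}
For every $s$, the symbolic Rees algebra $\bigoplus_kI_s^{(k)}$ is a finitely generated normal Cohen--Macaulay domain. In particular this holds for the Rees algebra of $I$.
\end{theorem}

\begin{proof}
Finite generation follows from Theorem~\ref{thm:symbolic}. The algebra is normal because the $I_s^{(k)}$ are the valuation ideals of the order of vanishing along $I_s$.

Put $G=\bigoplus_kI_s^{(k)}/I_s^{(k+1)}$, and filter $G_C$ by $\wt$. The function $a\mapsto o_s(a^+)$ is linear on each chamber. So Corollary~\ref{cor:sigma} gives $\gr G_C=\gr R_C$, with the part indexed by $\mu$ placed in degree $k=o_s(\mu)$. The proof of Proposition~\ref{prop:local} for $M=R$ therefore applies to $G_C$, and the summand for $(\sigma,\beta)$ lies in degree $k=o_s(\beta)$.

Here $\beta$ is weakly increasing with negative entries, so $o_s(\beta)<0$. Also $-\beta-m\varpi_d$ satisfies the hypothesis of Proposition~\ref{prop:Z}. By Serre duality, $\rH^p(Z_0;\cW^\beta)=0$ for $p\ne d(m-1)$. Thus $\rH^i_\fm(G)$ vanishes unless $i=d^2+dm$, and it lies in degrees $k<0$. In other words, $G$ is Cohen--Macaulay with negative $a$-invariant. For a Noetherian filtration of a Cohen--Macaulay local ring by ideals of positive height, these two conditions imply that the Rees algebra is Cohen--Macaulay \cite[Part II]{gn}. Apply this to $R_\fm$.
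\end{proof}

\subsection{Syzygies of powers for $d=2$.}

\begin{theorem}\label{thm:d2}
Let $d=2$ and $k\ge1$. The $i$th term of the minimal free resolution of $I^k$ has the same character as
\[
\bigoplus_{\lambda\in\cP,\ |\lambda|=i}\bL_{\lambda+(k,k)}L\otimes\Big(\bL_{(k,k,\lambda')}W\otimes R(-2k-i)\ \oplus\ \bigoplus_{j=1}^k\bigoplus_\nu\bL_{(k+j,\nu)}W\otimes R(-2k-i-j)\Big).
\]
Here $\nu$ runs over the partitions obtained from $\lambda'$ by adding a horizontal strip of size $k-j$, and the first summand is omitted if $\lambda'_1>k$. In particular the Betti numbers do not depend on $K$.
\end{theorem}

\begin{proof}
Here $Y$ is a divisor in $\End(L)\times\bP^1$, so each $H_\mu$ has projective dimension at most $1$ over $S$. The same then holds for each $G_a$, and hence for $R/I^k$. So $I^k$ is $S$-free. Its Betti numbers are therefore those of $\bar M=I^k/S_+I^k$ over $\Sym(L\otimes W)$.

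We claim that $\rH^i_\fn(I^k)$ vanishes in $\gamma$-degrees greater than $2k-i$. By Proposition~\ref{prop:local}, it suffices to show that $p+|\beta|\le2k-2$ whenever $\beta_1\le\beta_2\le k-1$ and $\rH^p(X;\cN^\beta)\ne0$. We use \eqref{eq:kunneth} and \eqref{eq:basechange}.

If $\beta_2<0$, then nonvanishing on $Z$ forces $\beta_2\le-m$. Since $p\le1+2(m-1)$, we get $p+|\beta|<0$. If $\beta_2\ge0$, the direct image of $\cW^\beta$ under $Z_0\to\bP(W)$ is filtered by the bundles $(\rS^{\beta_2-c}\cU)(\beta_1+c)$ with $0\le c\le\beta_2$. By Lemma~\ref{lem:proj}, its cohomology lies in degrees at most $\max(0,\beta_2-\beta_1-1)$. The cohomology of $\cL^\beta$ lies in degrees at most $\min(1,\beta_2-\beta_1)$. So $p\le\beta_2-\beta_1$ and $p+|\beta|\le2\beta_2$. This proves the claim.

Since $\RG_\fn(\bar M)=\RG_\fn(I^k)\Lotimes_SK$, the same vanishing holds for $\bar M$. This module is generated in $\gamma$-degree $2k$, so its resolution is linear in $\gamma$. The terms are therefore determined by $\ch\bar M\cdot\prod_{i,c}(1-u_iw_c)$.

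For $d=2$ we have $Q'_\mu=\sum_{j=0}^{\mu_2}q^js_{(\mu_1+j,\mu_2-j)}$. Also $P_\mu=s_\mu-qs_{(\mu_1-1,\mu_2+1)}$, where the second term is omitted if $\mu_1-\mu_2\le1$. Theorem~\ref{thm:symbolic} gives
\[
\ch\bar M=(u_1u_2)^k\Big(\sum_{\eta\in\cP}s_\eta(u)s_{\eta+(k,k)}(w)+\sum_{j=1}^kq^j\sum_{a\ge0}s_{(a)}(u)s_{(a+k+j,k-j)}(w)\Big).
\]
What remains is an identity of symmetric functions, so we may assume characteristic $0$ and $m\ge2$. The first sum is the Euler characteristic of $\Sym(L\otimes\cQ)\otimes(\det\cQ)^k$ on the Grassmannian of rank two quotients $\cQ$ of $W$. The coefficient of $q^j$ is that of $\Sym(L\otimes\cO(1))\otimes(\rS^{k-j}\cU)(k+j)$ on $\bP(W)$. In both cases, multiplying by $\prod(1-u_iw_c)$ replaces the symmetric algebra by $\sum_i(-1)^i\bigwedge^i(L\otimes\cU)$, where $\cU$ is the tautological subbundle. The Cauchy identity, Pieri's rule and Bott's theorem give the formula.
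\end{proof}

The summands $\bL_{(k,k,\lambda')}W$ are those of the Akin--Buchsbaum--Weyman resolution \cite{abw} of the $k$th power of the ideal of maximal minors of $\gamma$.

\subsection{Sam's conjecture in arbitrary characteristic.}

\begin{theorem}\label{thm:les}
For all $s$, we have $\rH^p(\cS_s;\cO)=0$ for $p>0$. Put $B_s=\widetilde\cO_s(-\binom s2)$, with the shift in $\alpha$-degree. There is an exact sequence of bigraded $\GL(L)\times\GL(W)$-equivariant $R$-modules
\[
0\to R/I\to B_1\to B_2\to\dots\to B_d\to0.
\]
\end{theorem}

\begin{proof}
Let $Y_s$ be the variety of pairs $(\alpha,U)$ with $U\in\Gr(s,L)$ stable under $\alpha$. Define $\rho\colon Y\to Y_s$ by $U=L_{d-s}$. The ring $C_s=C^{\fS_{d-s}\times\fS_s}$ acts on $\cO_{Y_s}$ through the characteristic polynomials on $L/U$ and $U$. We have $\cS_s=\Spec_{Y_s}\Sym((L/U)\otimes W)$.

Locally on $\Gr(s,L)$, the bundle $Y_s$ has fibre $\End(L/U)\times\End(U)\times\Hom(L/U,U)$. Apply the equivariant filtration from Theorem~\ref{thm:basis} to $L/U$, and Proposition~\ref{prop:Y}(a) with $\mu=0$ to $U$. This filters $\Sym((L/U)\otimes W)\otimes_{C_s}C$ by factors indexed by $a\in\N^{d-s}$. The factor for $a$ is $\rR\rho_*\cL^{(a^+,0^s)}$ tensored with a vector space of character $q^{\inv(a)}Q'_{a^+}$. Proposition~\ref{prop:Y} now gives the vanishing. Let $z(\mu)$ be the number of zero entries of $\mu\in\N^d$. Summing characters with \eqref{eq:cauchy} and dividing by $[s]![d-s]!$ gives
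\begin{equation}\label{eq:chnorm}
\ch\widetilde\cO_s=\ch S\cdot\sum_{\mu\in\cP}\binom{z(\mu)}{s}_qP_\mu Q'_\mu.
\end{equation}

Put $B_0=R$ and $\Lambda=C_0[t]/(\det(t-\alpha))$. Following \cite{lt}, send $p_1\wedge\dots\wedge p_s\in\bigwedge^s\Lambda$ to $\det(p_i(x_{d-s+j}))$ divided by the Vandermonde determinant of $x_{d-s+1},\dots,x_d$. The result lies in $C_s$. So we get maps of degree zero
\[
\theta_s\colon R\otimes_{C_0}\textstyle\bigwedge^s\Lambda\to B_s.
\]
Make their sources into a complex by exterior multiplication with $1\in\Lambda$.

Over $F$, the algebra $\Lambda$ has a basis of idempotents $\epsilon_i$ with $1=\sum\epsilon_i$. Also $\cS_s$ becomes the disjoint union of the $\Spec R_F/\fp_\Theta$ with $|\Theta|=s$. After rescaling each summand by its Vandermonde determinant, $\theta_s$ becomes the projection
\[
\bigoplus_\Theta R_F\,\epsilon_\Theta\to\bigoplus_\Theta(R_F/\fp_\Theta)\,\epsilon_\Theta=\bigoplus_a(R_F)_a\otimes_C\textstyle\bigwedge^s\Lambda_a,
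\]
where $\epsilon_\Theta=\bigwedge_{i\in\Theta}\epsilon_i$ and $\Lambda_a=C[t]/\prod_{a_i=0}(t-x_i)$. The kernels of these projections form a subcomplex. Since $B_s$ is torsion-free over $S$, so do the kernels of the $\theta_s$.

Filter $(B_s)_C\subset(B_s)_F$ using the total order on the indices $a$. By Theorem~\ref{thm:basis}, the factor at $a$ of the image of $(\theta_s)_C$ contains $G_a\otimes_C\bigwedge^s\Lambda_a$. This has character $q^{\binom s2}\binom{z(a)}{s}_q\ch G_a$. By \eqref{eq:chnorm}, these characters add up to $\ch(B_s)_C$. Hence $\theta_s$ is onto, and $(B_\bullet)_C$ is a filtered complex with factors exactly $G_a\otimes_C\bigwedge^\bullet\Lambda_a$.

If $z(a)>0$, then $1$ is part of a $C$-basis of $\Lambda_a$, so this factor is exact. If $z(a)=0$, it is concentrated in $s=0$. So $B_\bullet$ is exact at every $s>0$. Finally, the kernel of $B_0\to B_1$ is $I$.
\end{proof}

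Together with Theorems~\ref{thm:gens} and~\ref{thm:reg} for $k=1$, this proves \cite[Conjecture 3.1]{sam} over every field. The generators of $I$ have degrees between $d$ and $\binom{d+1}{2}$. All of these degrees occur when $m\ge d$, while some can be absent for smaller $m$.

\subsection{Dependence on the characteristic.}

\begin{theorem}\label{thm:char}
If $6\le d\le n-d$, then the sum of the Betti numbers of $\cK_{1,d,n}$ is strictly larger in characteristic $3$ than in characteristic $0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:symbolic}, the ideal of maximal minors has the same Hilbert function over every field. So $R/I$ comes from a flat $\Z$-algebra, and each multigraded Betti number in characteristic $3$ is at least its value in characteristic $0$. It suffices to find one strict inequality.

Let $\cR$ and $\cQ$ be the tautological subbundle and quotient on $\Gr(s,L)$. By the vanishing in Theorem~\ref{thm:les} and \cite[Theorem 5.1.2]{weyman},
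\[
\Tor_i^R(\widetilde\cO_s,K)=\bigoplus_j\rH^j\Big(\Gr(s,L);\bigwedge^{i+j}\big((\cR\otimes\cQ^*)\oplus(\cR\otimes W)\big)\Big).
\]
The $\alpha$-degree counts the factors $\cR\otimes\cQ^*$. Consider the part of $\Tor^R_*(B_s,K)$ that has $\alpha$-degree $\binom{d-1}{2}$, degree $d-1$ in each of $w_6,\dots,w_d$, and degree $0$ in $w_{d+1},\dots,w_m$. It vanishes for $s\le d-2$ because $\bigwedge^{d-1}\cR=0$. It vanishes for $s=d$ because of the shift by $\binom d2$. By Theorem~\ref{thm:les}, this part of $\Tor^R_*(R/I,K)$ therefore agrees, up to a homological shift, with that of $B_{d-1}$. The latter is
\[
\rH^*\Big(\Gr(d-1,L);\bigwedge^\bullet(\cR^{\oplus5})\otimes(\det\cR)^{d-5}\Big).
\]
The canonical bundle is $(\det\cR)^d$, so this is Serre dual to $\rH^*(\Gr(d-1,L);\bigwedge^\bullet(\cR^{\oplus5}))$. By \cite[Theorem 5.1.2]{weyman} again, that space is the total $\Tor$ of the coordinate ring of $5\times d$ matrices of rank at most one.

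Hashimoto \cite{hashimoto} showed that the third Betti number of the ring of $5\times5$ matrices of rank at most one is larger in characteristic $3$ than in characteristic $0$. The $\Tor$ of that ring is a multigraded summand of the $\Tor$ for $5\times d$ matrices. This gives the strict inequality.
\end{proof}

We do not know whether such dependence already occurs for $d=3$, $4$ or $5$.

\begin{thebibliography}{99}

\bibitem{abw} K.~Akin, D.~Buchsbaum, J.~Weyman, Resolutions of determinantal ideals: the submaximal minors, \emph{Adv. Math.} \textbf{39} (1981), 1--30.

\bibitem{broer} B.~Broer, Line bundles on the cotangent bundle of the flag variety, \emph{Invent. Math.} \textbf{113} (1993), 1--20.

\bibitem{bv} W.~Bruns, U.~Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem{dep} C.~De Concini, D.~Eisenbud, C.~Procesi, Young diagrams and determinantal varieties, \emph{Invent. Math.} \textbf{56} (1980), 129--165.

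\bibitem{dff} I.~Dumanski, E.~Feigin, M.~Finkelberg, Beilinson--Drinfeld Schubert varieties and global Demazure modules, \emph{Forum Math. Sigma} \textbf{9} (2021).

\bibitem{fkm} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, Peter--Weyl, Howe and Schur--Weyl theorems for current groups, \emph{Selecta Math.} \textbf{29} (2023).

\bibitem{fmo} E.~Feigin, I.~Makedonskyi, D.~Orr, Nonsymmetric $q$-Cauchy identity and representations of the Iwahori algebra, arXiv:2303.00241.

\bibitem{gn} S.~Goto, K.~Nishida, \emph{The Cohen--Macaulay and Gorenstein Rees Algebras Associated to Filtrations}, Mem. Amer. Math. Soc. \textbf{110} (1994), no.~526.

\bibitem{hhl} J.~Haglund, M.~Haiman, N.~Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} \textbf{18} (2005), 735--761.

\bibitem{hashimoto} M.~Hashimoto, Determinantal ideals without minimal free resolutions, \emph{Nagoya Math. J.} \textbf{118} (1990), 203--216.

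\bibitem{huang} H.~Huang, Equations of Kalman varieties, arXiv:1707.08699.

\bibitem{jantzen} J.~C.~Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{klt} S.~Kumar, N.~Lauritzen, J.~F.~Thomsen, Frobenius splitting of cotangent bundles of flag varieties, \emph{Invent. Math.} \textbf{136} (1999), 603--621.

\bibitem{lt} D.~Laksov, A.~Thorup, A determinantal formula for the exterior powers of the polynomial ring, \emph{Indiana Univ. Math. J.} \textbf{56} (2007), 825--845.

\bibitem{mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{os} G.~Ottaviani, B.~Sturmfels, Matrices with eigenvectors in a given subspace, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), arXiv:1012.1016.

\bibitem{sam} S.~V Sam, Equations and syzygies of some Kalman varieties, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), arXiv:1105.5756.

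\bibitem{teleman} C.~Teleman, The quantization conjecture revisited, \emph{Ann. of Math.} \textbf{152} (2000), 1--43.

\bibitem{toda} Y.~Toda, Derived categories of Quot schemes of zero-dimensional quotients on curves, preprint, 2022.

\bibitem{weyman} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
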